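# Exact Formulas for the Extremal Index and the Clusters of GARCH Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the clusters of extremes of an observable series that is driven by a hidden heavy-tailed volatility. The extremal index, the cluster size distribution and the law of the volatility at the beginning of a cluster are expressed through Fredholm determinants. For the Gaussian GARCH(1,1) process the kernel is a contour integral of confluent hypergeometric functions of the parameters. An operator-valued version gives the extremal index of GARCH(p,q) processes. For small ARCH coefficients we obtain an elementary asymptotic formula for all orders. In this regime the cluster sizes follow a Sibuya law, and for normal innovations the extremal index passes from 0 to 1 at a sharp threshold.

**Keywords:** GARCH processes · extremal index · cluster size · tail chain · Fredholm determinant

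**MSC:** 60G70 · 60J05

## 1 Introduction

In many models for financial returns a hidden volatility is seen only through multiplicative noise. We consider stationary solutions of
$$Y_{t+1}=A_tY_t+B_t,\qquad X_t=Y_tZ_t,\qquad t\in\mathbb Z, \tag{1.1}$$
where $(A_t,B_t,Z_t)$ are i.i.d. copies of a nonnegative vector $(A,B,Z)$ whose components may be dependent. The main example is the GARCH(1,1) process
$$\zeta_t=\sigma_t\epsilon_t,\qquad \sigma_{t+1}^2=\alpha_0+(\alpha_1\epsilon_t^2+\beta_1)\sigma_t^2 .$$
Here $Y_t=\sigma_t^2$. We take $Z_t=(\epsilon_t)_+^2$ for the extremes of $\zeta_t$, and $Z_t=\epsilon_t^2$ for those of $|\zeta_t|$.

The clustering of extremes is measured by the extremal index $\theta$ and by two functions of the lag $h\ge1$:
$$\begin{aligned}
\theta&=\lim_{k\to\infty}\lim_{x\to\infty}\mathbb P(X_1,\dots,X_k\le x\mid X_0>x),\\
\chi(h)&=\lim_{x\to\infty}\mathbb P(X_h>x\mid X_0>x),\\
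\gamma(h)&=\lim_{k\to\infty}\lim_{x\to\infty}\mathbb P(X_h>x\mid X_0>x,\ X_{-1},\dots,X_{-k}\le x).
\end{aligned}$$
Ehlert, Fiebig, Janßen and Schlather [9] identified the tail chain behind these limits and evaluated them by simulation. They pointed out that no closed forms in the GARCH parameters were known, even for $p=q=1$.

If the observed series is itself a Markov chain, Wiener–Hopf methods apply, cf. [19, 12]. This covers the squared ARCH(1) process of [11] and the GARCH(1,1) volatility. The returns lead instead to the maximum of a perturbed random walk, cf. [2], to which the factorization does not apply. Mikosch and Stărică [15] expressed their extremal index as the mean of a functional of infinitely many innovations. To our knowledge, the later evaluations [14, 9, 13] all rest on Monte Carlo methods.

After recalling the tail chain in Section 2, we solve the problem in Section 3 in terms of Fredholm determinants. Heuristically, a cluster begins with an upcrossing that has no predecessor. Exceedances occur at all high values of the volatility, whereas upcrossings occur only when it is comparable to the threshold. The kernel that counts upcrossings is therefore compact, and it can be computed. This device is related to Rice's series for level crossings and to the regularization of a Toeplitz operator by its reciprocal symbol, cf. [20]. Sections 4 and 5 apply the result to GARCH(1,1) and GARCH(p,q) processes. The formulas are exact but not elementary, and for higher orders they contain an operator resolvent.

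Fitted models typically have small ARCH coefficients and a persistence close to one. Section 6 gives an elementary asymptotic formula for this regime, for all $p$ and $q$. For instance, the returns of a Gaussian integrated GARCH(1,1) process satisfy $\theta\sim8\alpha_1^2\log(1/\alpha_1)$ as $\alpha_1\to0$. The closest precursors of this part are the diffusion limits in [16] and [1].

## 2 The Tail Chain

**Condition 1.** $A>0$ a.s., $\log A$ is non-arithmetic, neither $B$ nor $Z$ vanishes a.s., and $\mathbb EA^\kappa=1$ for some $\kappa>0$.

For complex arguments put
$$m(z)=\mathbb EA^z,\qquad n(z)=\mathbb E(A^z;Z=0),\qquad M(z,w)=\mathbb E(A^zZ^{w-z};Z>0).$$
The line $\mathcal C_c=c+i\mathbb R$ will always carry the positive measure $dz/(2\pi i)$.

**Condition 2.** There are $0<s<\kappa<r$ such that

(a) $\mathbb E(A^r+B^r+Z^r)<\infty$, $M(r,s)<\infty$ and $n(r)<1$;

(b) $M(z,w)/(w-z)$ is square integrable on $\mathcal C_s\times\mathcal C_r$.

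Jensen's inequality gives $m(s)<1$. Since $n(\kappa)<1$, the requirement $n(r)<1$ is met by taking $r$ close to $\kappa$.

By the Kesten–Goldie theorem [10], $\mathbb P(Y_0>x)\sim cx^{-\kappa}$ with $c>0$. By Breiman's theorem [6], $\mathbb P(HY_0>x)/\mathbb P(Y_0>x)\to\mathbb EH^\kappa$ whenever $H\ge0$ is independent of $Y_0$ and $\mathbb EH^r<\infty$.

The *tail chain* started at $\xi\in\mathbb R$ is (1.1) with $B=0$ and $Y_0=e^\xi$. Let $\mu(d\xi)=\kappa e^{-\kappa\xi}d\xi$. A maximum of finitely many of the stationary variables $X_t$ and $Y_t/y$, $t\ge0$, equals $HY_0$ up to a term with a finite $r$-th moment. Here $H$ is the same maximum for the tail chain started at 0, and $\mathbb EH^\kappa=\int\mathbb P(e^\xi H>1)\mu(d\xi)$.

Now take a finite pattern of exceedances and non-exceedances of $x$ that contains at least one exceedance. By inclusion–exclusion, its probability divided by $\mathbb P(Y_0>x)$ converges. The limit is the $\mu$-integral of the probability of the same pattern for the tail chain with threshold 1.

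We split the transition operator $Pg(\xi)=\mathbb Eg(\xi+\log A)$ as $P=Q+T+V$, by restricting the expectation to
$$\{Z=0\},\qquad\{0<e^\xi Z\le1\},\qquad\{e^\xi Z>1\},$$
respectively. Put $v=V1$, so that $\mu(v)=\mathbb EZ^\kappa$. Since $\mu P=\mu$, the measures $\mu_k=\mu(Q+T)^k$ decrease to a limit $\mu_\infty$. We obtain
$$\theta=\frac{\mu_\infty(v)}{\mathbb EZ^\kappa},\qquad \gamma(h)=\frac{\mu_\infty(VP^{h-1}v)}{\mu_\infty(v)},\qquad \chi(h)=\frac{\mu(VP^{h-1}v)}{\mathbb EZ^\kappa}. \tag{2.1}$$
For $\theta$ we have replaced $X_1,\dots,X_k$ by $X_{-1},\dots,X_{-k}$. This is permitted by stationarity, since both joint probabilities equal $\mathbb P(\max_{0\le t\le k}X_t>x)-\mathbb P(\max_{1\le t\le k}X_t>x)$. The hidden variable at the beginning of a cluster is described by
$$G(y):=\lim_{k\to\infty}\lim_{x\to\infty}\mathbb P(Y_0>yx\mid X_0>x,\ X_{-1},\dots,X_{-k}\le x)=\frac{\mu_\infty(v1_{(\log y,\infty)})}{\mu_\infty(v)}. \tag{2.2}$$

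Let $\theta^{(j)}$ be the limiting probability that an exceedance is followed by exactly $j-1$ others. The cluster size $\Lambda$ has the law $\mathbb P(\Lambda\ge j)=\theta^{(j)}/\theta$, cf. [17]. Let $\theta_q$ be the extremal index after *thinning*, i.e. after multiplying $Z$ by an independent Bernoulli($q$) variable. Then $\theta_q=\sum_j\theta^{(j)}(1-q)^{j-1}$, and therefore
$$\mathbb E(1-q)^\Lambda=1-q\theta_q/\theta,\qquad 0<q\le1. \tag{2.3}$$
Thinning replaces $M$ by $qM$ and $n(z)$ by $m(z)-q(m(z)-n(z))$. Thus a formula for $\theta$ also yields the law of $\Lambda$.

## 3 A Determinant Formula

For $w,w'\in\mathcal C_r$ define
$$K(w,w')=\int_{\mathcal C_s}\frac{M(z,w)\,(1-m(z))^{-1}M(w',z)\,(1-n(w'))^{-1}}{(w-z)(w'-z)}\,\frac{dz}{2\pi i}. \tag{3.1}$$
Further, put
$$\psi(w)=\frac{\kappa M(w,\kappa)(1-n(w))^{-1}}{(w-\kappa)\,\mathbb EZ^\kappa},\qquad f_0(w)=\frac{M(0,w)}{w},\qquad g_y(w)=\frac{\mathbb E\min(Z,1/y)^w}{w},$$
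$$f_h(w)=\int_{\mathcal C_s}\frac{M(z,w)\,m(z)^{h-1}M(0,z)}{z(w-z)}\,\frac{dz}{2\pi i},\qquad h\ge1 .$$

The Hilbert–Carleman determinant of a square integrable kernel is
$$D(K)=1+\sum_{k\ge2}\frac1{k!}\int_{\mathcal C_r^k}\det\big[K(w_i,w_j)1_{\{i\ne j\}}\big]_{i,j=1}^k\prod_{j=1}^k\frac{dw_j}{2\pi i}.$$
We need the following facts, cf. [18, Chapter 9]. The $k$-th term is bounded by $(e\|K\|_2^2/k)^{k/2}$. The operator $I+K$ is invertible if and only if $D(K)\ne0$. Finally,
$$D(K+K'+KK')=D(K)D(K')e^{-\operatorname{tr}KK'}. \tag{3.2}$$
With $\langle\psi,f\rangle=\int_{\mathcal C_r}\psi f$ and $(f\otimes\psi)(w,w')=f(w)\psi(w')$, let
$$F(f)=e^{\langle\psi,f\rangle}\,\frac{D(K+f\otimes\psi)}{D(K)}-1 .$$

**Theorem 3.1.** *Let Conditions 1 and 2 hold. Then $K$ is square integrable, $D(K)\neq0$, and*
$$\theta=F(f_0),\qquad \gamma(h)=\frac{F(f_h)}{F(f_0)},\qquad G(y)=\frac{F(g_y)}{F(f_0)},\qquad \chi(h)=\frac{\kappa f_h(\kappa)}{\mathbb EZ^\kappa}.$$

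We prepare the proof by three lemmas. Let $\mathcal H_c$ be the Hilbert space with norm $\|g\|_c^2=\int e^{-2c\xi}|g(\xi)|^2d\xi$. By Plancherel's theorem, $\hat g(z)=\int e^{-z\xi}g(\xi)d\xi$ maps it isometrically onto $L^2(\mathcal C_c)$.

**Lemma 3.2.** *Let Conditions 1 and 2(a) hold. The operators*
$$R=(I-P)^{-1}\text{ on }\mathcal H_s,\qquad S=(I-Q)^{-1}\text{ on }\mathcal H_r,\qquad V:\mathcal H_s\to\mathcal H_r,\qquad T:\mathcal H_r\to\mathcal H_s$$
*are bounded. So are the functionals $\mu V$ on $\mathcal H_s$ and $\mu T$ on $\mathcal H_r$. Moreover $\widehat{Pg}=m\hat g$, $\widehat{Qg}=n\hat g$, and*
$$\widehat{Vg}(w)=\int_{\mathcal C_s}\frac{M(z,w)\hat g(z)}{w-z}\frac{dz}{2\pi i},\qquad \widehat{Tg}(z)=\int_{\mathcal C_r}\frac{M(w,z)\hat g(w)}{w-z}\frac{dw}{2\pi i} \tag{3.3}$$
*for $\operatorname{Re}w\in[\kappa,r]$ and $\operatorname{Re}z\in[s,\kappa]$, respectively.*

*Proof.* We have $\|g(\cdot+\log A)\|_c=A^c\|g\|_c$. By Minkowski's inequality, $P$ has norm at most $m(s)<1$ on $\mathcal H_s$, and $Q$ has norm at most $n(r)<1$ on $\mathcal H_r$.

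On the event defining $V$ we have $e^{-(r-s)\xi}\le Z^{r-s}$, and on the event defining $T$ we have $e^{(r-s)\xi}\le Z^{s-r}$. Hence
$$\|Vg\|_r\le M(s,r)\|g\|_s,\qquad \|Tg\|_s\le M(r,s)\|g\|_r .$$
The Cauchy–Schwarz inequality on the two half-lines separated by $-\log Z$ gives
$$|\mu Vg|\le CM(s,\kappa)\|g\|_s,\qquad |\mu Tg|\le CM(r,\kappa)\|g\|_r .$$
All these moments are finite by Condition 2(a) and Hölder's inequality.

For $g\in C_c^\infty$, insert the inversion formula for $g(\xi+\log A)$ and use
$$\int_{-\log Z}^\infty e^{(z-w)\xi}d\xi=\frac{Z^{w-z}}{w-z},\qquad \int_{-\infty}^{-\log Z}e^{(w-z)\xi}d\xi=\frac{Z^{z-w}}{w-z}.$$
This gives (3.3). Both sides are continuous in $g$, again by Cauchy–Schwarz. The formulas for $P$ and $Q$ are immediate. ∎

**Lemma 3.3.** *The functional $\mu_\infty$ is bounded on $\mathcal H_r$, and $\mu_\infty(I+VRTS)=\mu TS$.*

*Proof.* Decomposing at the first exceedance, we get
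$$\mu=\mu P^k=\mu_k+\sum_{j<k}\mu_{k-1-j}VP^j .$$
The sum is dominated termwise by $\mu VR$, which is finite on compact sets by Lemma 3.2. Hence
$$\mu=\mu_\infty+\mu_\infty VR. \tag{3.4}$$
Next, $\mu_\infty=\mu_\infty T+\mu_\infty Q$. We iterate this identity and note that $\mu_\infty Q^k\le n(\kappa)^k\mu\to0$. This gives $\mu_\infty=\mu_\infty TS\le\mu TS$, so $\mu_\infty$ is bounded on $\mathcal H_r$. Now multiply (3.4) by $TS$ from the right. ∎

**Lemma 3.4.** *The operator $I+VRTS$ is injective on $\mathcal H_r$.*

*Proof.* Let $f+VRTSf=0$. Put $g_1=Sf\in\mathcal H_r$ and $g_2=RTg_1\in\mathcal H_s$. Then
$$(I-Q)g_1=-Vg_2,\qquad (I-P)g_2=Tg_1 .$$
Adding these equations shows that $g_1+g_2$ is fixed by $Q+T$. Expanding $(Q+T)^k$ at its last factor $T$ yields
$$|g_1+g_2|\le Q^k|g_1|+\sum_{j<k}P^jTQ^{k-1-j}|g_1|+P^k|g_2| .$$
The first term tends to 0 in $\mathcal H_r$, and the other two tend to 0 in $\mathcal H_s$. Thus $g_1=-g_2$. The second equation becomes $g_2=(Q+V)g_2$, which implies $\|g_2\|_s\le m(s)\|g_2\|_s$. Hence $g_1=g_2=0$ and $f=0$. ∎

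*Proof of Theorem 3.1.* By (3.3), Condition 2(b) says that $V:\mathcal H_s\to\mathcal H_r$ is Hilbert–Schmidt. Therefore $VRTS$ is Hilbert–Schmidt as well. Its transform has the kernel (3.1). Indeed, for integrable $\hat f$ Fubini's theorem applies, because $\int_{\mathcal C_s}|w-z|^{-1}|w'-z|^{-1}|dz|$ is bounded uniformly in $w,w'$.

By Lemma 3.4 and the Fredholm alternative, $I+K$ is invertible. Formula (3.3) at $z=\kappa$ gives $\mu TSf=\mathbb EZ^\kappa\langle\psi,\hat f\rangle$. Lemma 3.3 then shows that
$$\mu_\infty(f)=\mathbb EZ^\kappa\,\langle\psi,(I+K)^{-1}\hat f\rangle,\qquad f\in\mathcal H_r .$$
Apply (3.2) to the rank-one operator $K'=(I+K)^{-1}\hat f\otimes\psi$. We have $D(K')=(1+\operatorname{tr}K')e^{-\operatorname{tr}K'}$ and $\operatorname{tr}(K'+KK')=\langle\psi,\hat f\rangle$. Consequently
$$\mu_\infty(f)=\mathbb EZ^\kappa\,F(\hat f).$$

For $0<c\le r$, Markov's inequality gives $\|v\|_c^2\le(\mathbb EZ^c)^2/c$. The transforms of $v$, $VP^{h-1}v$ and $v1_{(\log y,\infty)}$ are $f_0$, $f_h$ and $g_y$. The assertions follow from (2.1) and (2.2), where for $\chi$ we use (3.3) at $w=\kappa$. ∎

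**Example 3.5.** Let $Z=A$, and let $\log A$ be the difference of independent exponential variables with rates $a>b$. Then $\kappa=a-b$, $M(z,w)=m(w)$ and $m(z)/(1-m(z))=ab/(z(\kappa-z))$. Residue calculus gives
$$K(w,w')=\frac{ab\,f_0(w)}{\kappa w'},\qquad \operatorname{tr}K=\frac{b^2}{a^2-b^2},\qquad\langle\psi,f_0\rangle=\frac{a-b}{a+b}.$$
Hence $\theta=\langle\psi,f_0\rangle/(1+\operatorname{tr}K)=(1-b/a)^2$. This agrees with the classical value for the M/M/1 queue.

## 4 Application to GARCH(1,1) Processes

From now on $Z=\epsilon_+^2$ or $Z=\epsilon^2$. The innovations are standard normal, or Student with $2\nu$ degrees of freedom and unit variance.

**Proposition 4.1.** *Let $\alpha_0,\alpha_1>0$, $\beta_1\ge0$ and $\mathbb E\log(\alpha_1\epsilon^2+\beta_1)<0$. Then Conditions 1 and 2 hold for $s$ and $r$ close to $\kappa$, also after thinning. For normal innovations, $\beta_1>0$ and $Z=\epsilon_+^2$,*
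$$M(z,w)=\frac{\beta_1^{\,w+1/2}\alpha_1^{\,z-w-1/2}}{2\sqrt{2\pi}}\;\Gamma\!\left(w-z+\tfrac12\right)U\!\left(w-z+\tfrac12,\;w+\tfrac32,\;\frac{\beta_1}{2\alpha_1}\right),$$
*where $U$ is Tricomi's function, and $m(z)=2n(z)=2M(z,z)$. For $Z=\epsilon^2$ the function $M$ is doubled and $n=0$.*

*Proof.* The convex function $m$ decreases at 0 and tends to infinity at the right end of its domain. So $\kappa$ exists, and $\kappa<\nu$ in the Student case. The density $\varphi$ of $\epsilon$ is bounded, whence $M(r,s)<\infty$ for $r-s<1/2$.

On $\{\epsilon>0\}$ the variable $\log A$ has density $\varphi(t)(\alpha_1t^2+\beta_1)/(2\alpha_1t)$ at $\log(\alpha_1t^2+\beta_1)$. For $Z=\epsilon_+^2$ the squared Hilbert–Schmidt norm of $V:\mathcal H_s\to\mathcal H_r$ is therefore
$$\frac1{4\alpha_1(r-s)}\int_0^\infty t^{4(r-s)-1}(\alpha_1t^2+\beta_1)^{2s+1}\varphi(t)^2\,dt .$$
This is finite, provided $r<\nu$ in the Student case. Thinning, or passing to $Z=\epsilon^2$, multiplies $V$ by a constant. This proves Condition 2.

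The formula for $M$ follows from $\Gamma(a)U(a,b,x)=\int_0^\infty e^{-xt}t^{a-1}(1+t)^{b-a-1}dt$ with $t=\alpha_1\epsilon^2/\beta_1$. ∎

Together with Theorem 3.1 and (2.3), this expresses $\theta$, $\chi$, $\gamma$, $G$ and the law of $\Lambda$ in terms of $(\alpha_1,\beta_1)$.

## 5 Extension to GARCH(p,q) Processes

Let $d=\max(p,q)$, let $\alpha_0,\alpha_1,\beta_1>0$, and consider
$$\sigma_t^2=\alpha_0+\sum_{i=1}^d(\alpha_i\epsilon_{t-i}^2+\beta_i)\sigma_{t-i}^2,\qquad \alpha=\sum_{i=1}^d\alpha_i,\qquad\beta=\sum_{i=1}^d\beta_i .$$
Then $\sigma_t^2$ is the first coordinate of the vector given by
$$W_{t+1}^i=W_t^{i+1}+(\alpha_i\epsilon_t^2+\beta_i)W_t^1+\alpha_01_{\{i=1\}},\qquad 1\le i\le d,\quad W_t^{d+1}=0. \tag{5.1}$$
If a stationary solution exists, then $\beta<1$, and the solution is regularly varying with an index $\kappa>0$, where $\kappa<\nu$ in the Student case, cf. [3, 5]. Let $\Sigma$ be its spectral measure for the sum norm $|\cdot|$.

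From here on $W_t$ denotes the tail chain, i.e. (5.1) with $\alpha_0=0$, and we write $Y_t=W_t^1$ and $X_t=Y_tZ_t$. Suppose $W_0\sim\Sigma$. The argument of Section 2, with the multivariate form of Breiman's theorem from [3], gives
$$\mathbb Ef(W_t)=\mathbb Ef(W_0),\qquad \theta\,\mathbb EX_t^\kappa=\mathbb E\Big(X_t^\kappa-\sup_{j>t}X_j^\kappa\Big)_+ \tag{5.2}$$
for all $t\ge0$ and all $\kappa$-homogeneous $f\ge0$. Further, $\alpha_i\epsilon^2+\beta_i\le C(\alpha_1\epsilon^2+\beta_1)$ and $Y_{t+1}\ge(\alpha_1\epsilon_t^2+\beta_1)Y_t$. Hence, for any initial state,
$$Y_t\ge c_0|W_t|,\qquad t\ge d, \tag{5.3}$$
where $c_0>0$ depends only on $d$ and on lower bounds for $\alpha_1/\alpha$ and $\beta_1$.

Write the tail chain as $W_{t+1}=\mathbf BW_t+\mathbf a x_t$, with $\mathbf a=(\alpha_1,\dots,\alpha_d)$ and $x_t=Y_t\epsilon_t^2$. Let $\mathcal R$ be the span of the vectors $\mathbf B^j\mathbf a$, $j\ge0$. The stationary solution lies in a translate of $\mathcal R$. By (5.2) and (5.3), $\Sigma$ is therefore carried by
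$$\Omega=\{\omega\in\mathcal R:\ \omega\ge0,\ |\omega|=1,\ \omega^1\ge c_0\}.$$
We group $4d$ steps into one. For $W_0=\omega\in\Omega$ put $\bar A=|W_{4d}|$, $\omega'=W_{4d}/\bar A$ and $\bar Z=\max_{t<4d}X_t$. Define the operator
$$M(z,w)\phi(\omega)=\mathbb E_\omega\big(\bar A^z\bar Z^{w-z}\phi(\omega');\bar Z>0\big),$$
and define $m(z)$ and $n(z)$ accordingly.

**Proposition 5.1.** *Let the innovations be normal and the process stationary. There are a finite measure $\lambda$ on $\Omega$ and $s<\kappa<r$ such that (3.1) defines a Hilbert–Schmidt operator on $L^2(\mathcal C_r;L^2(\lambda))$ with $D(K)\neq0$. We have $\theta=F(f_0)$, where now $f_0(w)=M(0,w)1/w$ and*
$$\langle\psi,f\rangle=\frac{\kappa}{4d\,\mathbb E_\Sigma X_0^\kappa}\int_{\mathcal C_r}\frac{\Sigma\big[M(w,\kappa)(1-n(w))^{-1}f(w)\big]}{w-\kappa}\,\frac{dw}{2\pi i}.$$
*The same holds after thinning.*

*Proof.* Fix $J>\kappa+1$. We first construct $\lambda$ such that, uniformly in $\omega\in\Omega$ and $u\in[-1/10,J]$,
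$$\mathbb E_\omega\big(1+\bar Z^u1_{\{\bar Z>0\}};\ \log\bar A\in d\eta,\ \omega'\in\cdot\,\big)\le Ce^{-J|\eta|}d\eta\,\lambda(\cdot). \tag{5.4}$$

For $t\le4d$ we have $c\le Y_t\le C(1+x_0+\dots+x_{t-1})$. The conditional density of $x_t$ is thus at most
$$C_kx_t^{-1/2}(1+x_t)^{-k}\prod_{j<t}(1+x_j)^k$$
for every $k$. We use this with $k$ proportional to $2^{-t}$. A positive $\bar Z$ equals one of the $x_t$. So the law of $(x_t)_{t<4d}$, weighted as in (5.4), is dominated by a product of the densities $p(x)=Cx^{-3/5}(1+x)^{-k}$, with $k$ as large as we like. Note that $p\in L^{3/2}$.

We have $W_{4d}=\mathbf B^{4d}\omega+\sum_{j<4d}\mathbf B^j\mathbf a\,x_{4d-1-j}$. Each of the families $\{\mathbf B^j\mathbf a:id\le j<(i+1)d\}$, $i=1,2,3$, spans $\mathbf B^d\mathcal R$. The three corresponding sums have $L^{3/2}$ densities on this space, also after multiplication by a polynomial weight. By Young's inequality their convolution is at most $C(1+|y|)^{-k'}$, where $k'$ is large if $k$ is. The bounded shift $\mathbf B^{4d}\omega$ preserves this estimate.

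The weighted law of $W_{4d}$ is consequently at most $C\mathcal Q$, where $\mathcal Q$ is the image of $(1+|y|)^{-k'}dy\prod_{j<d}p(x_j)dx_j$ under $y+\sum_{j<d}\mathbf B^j\mathbf a x_j$. Dilations by factors in $[1,e]$ change $\mathcal Q$ by a bounded factor. Averaging over them gives, in the polar coordinates $(\eta,\omega')$,
$$\mathcal Q(d\eta,d\omega')\le Ce^{-J\eta}d\eta\,\lambda(d\omega'),\qquad \lambda(\cdot):=\int e^{J\eta}\mathcal Q(d\eta,\cdot).$$
Since $\bar A\ge c$, this proves (5.4).

Take $r-s\le1/10$. By (5.4) the operators $m$, $n$ and $M$ that occur map $L^2(\lambda)$ boundedly to the bounded functions, and $\Sigma=\Sigma m(\kappa)$ has a bounded $\lambda$-density. The density of the exceedance kernel $V$ is at most $C\min(1,e^{J\xi})e^{-J|\eta|}$. So $V$ is Hilbert–Schmidt from $\mathcal H_s\otimes L^2(\lambda)$ to $\mathcal H_r\otimes L^2(\lambda)$.

Next we bound the spectral radii. We have
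$$Y_t=W_0^{t+1}1_{\{t<d\}}+\sum_{1\le i\le \min(t,d)}(\alpha_i\epsilon_{t-i}^2+\beta_i)Y_{t-i}\ge\beta_1^tY_0 .$$
By induction, a chain started at any unit vector is bounded by a constant times any chain with $Y_0\ge c_0$ and the same innovations. Thus $\sup_{t,\omega}\mathbb E_\omega|W_t|^\kappa<\infty$ by (5.2).

The stationary solution is a convergent series of nonnegative terms and has a finite $s$-th moment. Its $t$-th term has the law of $\alpha_0W_t$ with $W_0=(1,0,\dots,0)$. Dominated convergence and the preceding comparison give $\sup_\omega\mathbb E_\omega|W_t|^s\to0$. So $m(s)$ has spectral radius less than 1.

By Hölder's inequality, the spectral radius of $m(r)$ is at most $1+o(1)$ as $r\downarrow\kappa$. The signs and the thinning variables are independent of the $\epsilon_t^2$, so $n(z)=\mathbb P(\bar Z=0)\,m(z)$. Hence $n(r)$ has spectral radius less than 1 for $r$ close to $\kappa$.

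These are the properties used in Section 3. Its proofs apply with $\mu=\kappa e^{-\kappa\xi}d\xi\,\Sigma(d\omega)$, and with the norms of $m(s)^j$ and $n(r)^j$ in place of the scalar powers. Finally, splitting a block at its first exceedance gives $\mu_\infty(v)=4d\,\theta\,\mathbb E_\Sigma X_0^\kappa$. ∎

## 6 Nearly Integrated Processes

We keep $d$ and the innovation law fixed and let the coefficients vary. Put
$$\ell=\frac1\beta\sum_{i=1}^di\beta_i,\qquad \delta=\frac{\alpha^2\operatorname{Var}(\epsilon^2)}{2\ell^2},\qquad \bar\kappa=1+\frac{1-\alpha-\beta}{\ell\delta},\qquad L=2\log\frac1\alpha .$$

**Condition 3.** $\alpha\to0$, while $\alpha_1/\alpha$, $\beta_1$ and $\bar\kappa$ stay above a positive constant. In addition, one of the following holds:

(a) $\epsilon$ is normal and $\bar\kappa/L\to\rho\in[0,\infty]$;

(b) $\epsilon$ is Student with $2\nu>4$ degrees of freedom and $\bar\kappa/\nu\to\rho\in(0,1)$.

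For $\rho<\infty$ let $N=\lceil1/(\delta\bar\kappa^2)\rceil$ and define $u$ by $\mathbb P(Z>u)=1/N$. The number $N$ is the time scale of a burst of the volatility, and $u$ is the typical size of the largest $Z_t$ during that time.

**Theorem 6.1.** *Let Condition 3 hold. A stationary solution exists for small $\alpha$. If $\rho=\infty$, then $\theta\to1$. Otherwise, with $\rho_1=\min(\rho,1)$ and $0^0=1$,*
$$\theta\sim\frac{\rho_1^{2\rho_1}\,\Gamma(2-\rho_1)}{\Gamma(1+\rho_1)}\cdot\frac{\mathbb E(Z^{\bar\kappa};Z>u)}{\mathbb EZ^{\bar\kappa}} . \tag{6.1}$$
*In all cases $\mathbb Ex^\Lambda\to1-(1-x)^{\min(\rho,1)}$ for $0\le x<1$.*

For $0<\rho<1$ the limit of $\Lambda$ is the Sibuya law, which has infinite mean. It is known as the cluster law of discrete stable point processes, cf. [7].

The proof uses the following description of the hidden chain, which is established in the Appendix. Let $t_0=\lceil L^2\rceil$ and $\Theta_t=(\ell Y_{t_0+t})^\kappa$. Positive constants $c,C$ may change from line to line.

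**Lemma 6.2.** *Let Condition 3 hold with $\rho<\infty$. For small $\alpha$ a stationary solution exists, and $\kappa=\bar\kappa+O(\alpha^c)$. Uniformly in $|W_0|=1$,*
$$\mathbb E\max_{t<N}\Theta_t^{1+c}\le C,\qquad \mathbb E|W_t|^{\kappa/2}\le Ce^{-ct/N}, \tag{6.2}$$
*and for every $J$,*
$$\max_{t\le JN}\Big|\log\Theta_t-\frac{\kappa\alpha}{\ell}\sum_{j<t}(\epsilon_{t_0+j}^2-1)+\frac tN\Big|\to0\quad\text{in probability}. \tag{6.3}$$

*Proof of Theorem 6.1.* Let $W_0\sim\Sigma$, and assume first that $\rho<\infty$. Near $s=\bar\kappa$, the logarithmic derivatives of $\mathbb E(Z^s;Z>u)$ and $\mathbb EZ^s$ are $O(L)$. By Lemma 6.2 we may therefore replace $\bar\kappa$ by $\kappa$ in (6.1).

Put $\Xi_t=(Z_{t_0+t}/u)^\kappa$, which is independent of $\Theta_t$, and let $a_N=N\,\mathbb E(\Xi_0;\Xi_0>1)$. The last factor in (6.1) is then $a_N/(N\mathbb E\Xi_0)$. By (5.2) and Lemma 6.2, $\mathbb E\Theta_t=\mathbb E\Theta_0\to1$. Summing the second identity in (5.2) over $N$ consecutive times gives, by telescoping,
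$$N\theta\;\mathbb E\Theta_0\,\mathbb E\Xi_0=\mathbb E\Big(\max_{t<N}\Theta_t\Xi_t-\sup_{t\ge N}\Theta_t\Xi_t\Big)_+ . \tag{6.4}$$

In the normal case $u=2L+O(\log L)$, and
$$N\,\mathbb P(Z>u+y)\le e^{-y/2},\qquad y\ge0, \tag{6.5}$$
with asymptotic equality for bounded real $y$. In the Student case $Z$ has a Pareto tail with index $\nu$. In both cases, if $\rho>0$,
$$N\,\mathbb P(\Xi_0>x)\to x^{-1/\rho},\qquad x>0. \tag{6.6}$$
For $\rho=0$ the limit is $\infty$ for $x<1$ and $0$ for $x>1$.

*The case $\rho<1$.* Here $N\mathbb P(\Xi_0>x)\le Cx^{-1-2c}$ for $x\ge1$. Hence $a_N\to1/(1-\rho)$, and
$$\mathbb E\max_{t<N}(\Theta_t\Xi_t)^{1+c}\le\mathbb E\max_{t<N}\Theta_t^{1+c}+\sum_{t<N}\mathbb E\Theta_t^{1+c}\;\mathbb E(\Xi_0^{1+c};\Xi_0>1)\le C .$$
So the integrand in (6.4) is uniformly integrable. The Markov property at time $jN$ and (6.2) give
$$\mathbb E\max_{jN\le t<(j+1)N}(\Theta_t\Xi_t)^{1/2}\le Ce^{-cj}.$$
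Thus times beyond $JN$ are negligible as $J\to\infty$, uniformly in $\alpha$.

By (6.3) and Donsker's theorem, $\Theta_{\lfloor Nt\rfloor}$ converges weakly to $\Theta(t)=\exp(\sqrt2\mathcal B(t)-t)$, where $\mathcal B$ is a Brownian motion. Let $\rho>0$. By (6.6) the points $(t/N,\Xi_t)$ converge to a Poisson process with mean measure $dt\,|dx^{-1/\rho}|$. The two limits are independent, since they are the Gaussian part and the jump part of the limit of one row-wise i.i.d. array.

Put $I(a,b)=\int_a^b\Theta(t)^{1/\rho}dt$. Given $\mathcal B$, the limiting maximum over $[a,b)$ has distribution function $\exp(-x^{-1/\rho}I(a,b))$ and mean $\Gamma(1-\rho)I(a,b)^\rho$. Therefore (6.4) converges to
$$\Gamma(1-\rho)\,\mathbb E\big[I(0,\infty)^\rho-I(1,\infty)^\rho\big]=\rho\,\Gamma(1-\rho)\int_0^1\mathbb E\big[\Theta(t)^{1/\rho}I(t,\infty)^{\rho-1}\big]dt .$$
By independence of increments and $\mathbb E\Theta(t)=1$, the last integrand equals $\mathbb EI(0,\infty)^{\rho-1}$. Dufresne's identity [8] states that $\rho^2/I(0,\infty)$ is Gamma distributed with shape $\rho$ and scale 1. So the limit of (6.4) is
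$$\rho^{2\rho}\,\Gamma(1-\rho)/\Gamma(1+\rho).$$

For $\rho=0$, the maximum of the $\Xi_t$ over any interval of length proportional to $N$ tends to 1. The limit of (6.4) is then $\mathbb E[\sup_{t\ge0}\Theta(t)-\sup_{t\ge1}\Theta(t)]$. This equals 1, as we see by letting $\rho\downarrow0$ above with the integrable majorant $\max_{t\le1}\Theta(t)$. Division by $a_N$ gives (6.1).

Now thin with probability $q$, keeping $u$ fixed. This replaces $\theta$ by $q\theta_q$ in (6.4) and multiplies the limit by $q^\rho$. The claim on $\Lambda$ follows from (2.3).

*The case $1\le\rho<\infty$.* By (6.6) and Fatou's lemma, $a_N\to\infty$. After thinning, the right side of (6.4) is at most $C+q\,a_N\mathbb E\Theta_0$. Hence
$$\theta\le\theta_q\le(1+o(1))\,a_N/(N\mathbb E\Xi_0),$$
and both claims follow from a matching lower bound for $\theta$.

Let $\mathbb P^*$ have density proportional to $\Xi_01_{\{\Xi_0>1\}}$. By (5.2),
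$$N\theta\;\mathbb E\Theta_0\,\mathbb E\Xi_0\ge a_N\,\mathbb E^*\Big(\Theta_0-\sup_{t\ge1}\Theta_t\Xi_t/\Xi_0\Big)_+ .$$
Since $\Theta_0\to1$, it suffices to show that the supremum tends to 0 in $\mathbb P^*$-probability.

Under $\mathbb P^*$ only the law of the innovation at time $t_0$ changes. The density of $Z^*=Z_{t_0}$ is proportional to $x^{\kappa-1/2}e^{-x/2}$ on $(u,\infty)$. Its logarithmic derivative is at least $-o(1)$ within any bounded distance of $u$, and at most $-1/4$ beyond $4\kappa$. Hence $Z^*-u\to\infty$ in probability, and $c\le Z^*/\kappa\le C$ with probability tending to 1.

For $1\le t\le t_0$, the ratios $Y_{t_0+t}/Y_{t_0}$ are uniformly bounded in probability, by (5.3) and $|W_{j+1}|\le(1+\alpha\epsilon_j^2)|W_j|$. The largest $Z_{t_0+t}$ is of order $\log L=o(Z^*)$. So these times are negligible.

For $t>t_0$ we restart the chain at time $t_0+1$, where $|W_{t_0+1}|^\kappa\to1$. By (6.2) and the Markov property, $\sup_{t>t_0}e^{ct/N}\Theta_t$ is tight for some $c>0$. For fixed $b>0$, a union bound and (6.5) give, with probability tending to 1,
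$$\mathbb P^*\Big(\sup_{t>t_0}e^{-ct/N}\Xi_t>b\,\Xi_0\;\Big|\;Z^*\Big)\le\sum_{j\ge0}N\,\mathbb P\Big(Z>Z^*\Big(1+\frac{cj+\log b}{\kappa}\Big)\;\Big|\;Z^*\Big)\le C_be^{-(Z^*-u)/2}.$$
The right side tends to 0, which proves the lower bound.

*The case $\rho=\infty$.* Increase $\beta_1$ until $\bar\kappa=JL$, for a fixed $J$. The new chain dominates the original one, and Lemma 6.2 applies to it. Thus the original process is stationary, and
$$\mathbb E|W_t|^s\le Ce^{-c\alpha^2t}$$
uniformly in $|W_0|=1$, for some $s=JL/2+o(1)$. Since $\mathbb E_\Sigma|W_t|^\kappa=1$, we get $\kappa>s$. As $J$ is arbitrary, $\kappa/L\to\infty$.

Now fix $J=4$. By (5.3), $|W_{d+1}|\le CY_d(1+\alpha Z_d)$ on $\{Z_d>0\}$. Hence (5.2) and the moments of the Gamma law give
$$1-\theta\le\sum_{j>d}\frac{\mathbb E(X_d^{\kappa-s}X_j^s)}{\mathbb EX_d^\kappa}\le\frac{C^s}{\alpha^2}\,\mathbb EZ^s\,\frac{\mathbb E[Z^{\kappa-s}(1+\alpha Z)^s]}{\mathbb EZ^\kappa}\le\frac1{\alpha^2}\big(Cs(\alpha+1/\kappa)\big)^s .$$
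The base tends to 0 and $e^{-s}\sim\alpha^4$. So $\theta\to1$. Since $\theta\le\theta_q\le1$, the claim on $\Lambda$ follows as well. ∎

**Corollary 6.3.** *Under Condition 3(a) we have $\bar\kappa=1+\ell(1-\alpha-\beta)/\alpha^2$ and*
$$\theta-\Phi\Big(\frac{\bar\kappa-L}{\sqrt L}\Big)\to0,$$
*where $\Phi$ is the standard normal distribution function. If $\bar\kappa$ stays bounded, the extremal index of the returns $\zeta_t$ satisfies*
$$\theta\sim\frac{2\sqrt\pi}{\Gamma(\bar\kappa+1/2)}\Big(\frac{\alpha\bar\kappa}{\ell}\Big)^2L^{\bar\kappa}.$$

*Proof.* The case $\rho=\infty$ is immediate. Otherwise the last factor in (6.1) is the probability that a Gamma variable with shape $\bar\kappa+1/2$ exceeds $u/2=L+O(\log L)$. The first factor equals 1 for $\rho\ge1$. The central limit theorem and Chebyshev's inequality give the first claim. For bounded $\bar\kappa$ we have $\rho=0$, $\mathbb E(Z^{\bar\kappa};Z>u)\sim(2L)^{\bar\kappa}/N$ and $\mathbb EZ^{\bar\kappa}=2^{\bar\kappa-1}\Gamma(\bar\kappa+1/2)/\sqrt\pi$. ∎

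**Remark 6.4.** Clustering thus disappears when $1-\alpha-\beta$ passes $2\alpha^2\log(1/\alpha)/\ell$. The mechanism resembles the breakdown of the law of large numbers for sums of random exponentials, cf. [4]. It accounts for the trend in Table 1 of [9], where $\theta$ rises as $\alpha_1$ falls from 0.15 to 0.04 at fixed persistence. Since $L$ grows only logarithmically, the corollary is a qualitative guide at such parameter values, while Theorem 3.1 holds there exactly.

## Appendix

**Proof of Lemma 6.2.** Put $y_t=Y_t/|W_t|\in[0,1]$, $\eta=1-\alpha-\beta=O(\alpha^2L)$ and $\Delta_t=\alpha(\epsilon_t^2-1)-\eta\ge-2\alpha$. Summing (5.1) gives
$$|W_{t+1}|=|W_t|(1+y_t\Delta_t).$$
Below, powers of $L$ are absorbed by decreasing $c$.

*The direction.* Let $\mathbf B_1$ be the matrix $\mathbf B$ with $\beta_i$ replaced by $\beta_i/\beta$. It is column stochastic, and its invariant probability vector has first coordinate $1/\ell$. The first row of $\mathbf B_1^d$ is bounded below by $\beta_1^d$. So the powers of $\mathbf B_1$ contract vectors of sum zero at a uniform exponential rate.

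The vector $W_{t+1}/|W_{t+1}|-\mathbf B_1W_t/|W_t|$ has sum zero and norm at most $2\alpha(\epsilon_t^2+2)$. Therefore
$$|y_t-1/\ell|\le Ce^{-ct}+C\alpha\sum_{j<t}e^{-c(t-j)}(\epsilon_j^2+2). \tag{A.1}$$

*Moments.* Let $s_*=4\bar\kappa$ in the normal case, and fix $s_*\in(\rho\nu,\nu)$ in the Student case. Uniformly in $y\in[0,1]$ and $0<s\le s_*$,
$$\mathbb E(1+y\Delta_0)^s=1+\phi_s(y)+O(\alpha^{2+c}),\qquad \phi_s(y)=-s\eta y+s(s-1)\delta\ell^2y^2. \tag{A.2}$$
Indeed, the Taylor remainder is $O(|(1+s)\Delta_0|^{2+c})$ on $\{(1+s)|\Delta_0|\le1\}$. The complement contributes $O(\alpha^\nu)$ in the Student case, and less than any power of $\alpha$ in the normal case. Note that $\phi_s(1/\ell)=\delta s(s-\bar\kappa)$, and that $\phi_s$ and $\phi_s'$ are $O(1/N)$.

Let $t_1=\lceil1/\alpha\rceil$. By (A.2), $\mathbb E|W_t|^s=1+O(\alpha L^2)$ for $t\le t_1$. For $s\le s_*/(1+c)$, Hölder's inequality, (A.1) and $|y_t-1/\ell|\le1$ give
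$$\mathbb E\big(|W_t|^s|y_t-1/\ell|\big)\le C(e^{-ct}+\alpha^c).$$
Summing (A.2) over $t<t_1$, we obtain, uniformly in $W_0$,
$$\mathbb E|W_{t_1}|^s=1+t_1\delta\big[s(s-\bar\kappa)+O(\alpha^c)\big]. \tag{A.3}$$

This is less than 1 at $s=\bar\kappa-\alpha^{c/2}$ and greater than 1 at $s=\bar\kappa+\alpha^{c/2}$. The first bound makes the series for the stationary solution converge. For $W_0\sim\Sigma$, the left side of (A.3) is convex in $s$ and equals 1 at $s=0$ and $s=\kappa$. Hence $|\kappa-\bar\kappa|\le\alpha^{c/2}$. Iterating (A.3) with $s=\kappa/2$ gives the second bound in (6.2).

By (A.2), $(1-C/N)^{-t}|W_t|^\kappa$ is a submartingale. Doob's inequality and (A.2) yield
$$\mathbb E\max_{t\le t_0+N}|W_t|^{\kappa(1+2c)}\le C .$$
Now $\Theta_t=|W_{t_0+t}|^\kappa(\ell y_{t_0+t})^\kappa$. The last factor is bounded in the Student case. In the normal case (A.1) bounds it by $C\exp(C\kappa\alpha\max_{j<t_0+N}\epsilon_j^2)$. This has bounded moments of every fixed order, because $\kappa\alpha\log N\to0$. Hölder's inequality gives the first bound in (6.2).

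*Linearization.* We sum the expansion
$$\kappa\log(1+y_t\Delta_t)=\kappa\alpha y_t(\epsilon_t^2-1)-\kappa\big(\eta y_t+y_t^2\Delta_t^2/2\big)+O(\kappa|\Delta_t|^{2+c})$$
over at most $t_0+JN$ steps. The remainders have total expectation $O(N\kappa\alpha^{2+c})\to0$.

By (A.1), $N^{-1}\sum_t\mathbb E|y_t-1/\ell|\to0$. So $y_t$ may be replaced by $1/\ell$, in the first term by Doob's $L^2$ inequality and in the second by an $L^1$ bound. By the law of large numbers, the second terms up to time $t$ add up to $t\kappa\bar\kappa\delta+o(1)=t/N+o(1)$, uniformly in probability. The first $t_0$ steps are negligible.

Finally, $\kappa\alpha\max_{j\le t_0+JN}\epsilon_j^2\to0$ in probability, since $\epsilon$ has a finite moment of order greater than 4. By (A.1), $\kappa\log(\ell y_t)\to0$ uniformly on $[t_0,t_0+JN]$. This proves (6.3). ∎
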